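# Consistent Voting Rules Need Not Be Maximum Likelihood Estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

A voting rule that is a maximum likelihood estimator (MLE) under i.i.d. votes must be consistent: if two electorates agree on an outcome, so does their union. Conitzer and Sandholm used this test to show that several common rules are not MLEs, and asked whether passing it is sufficient. For neutral rules that output rankings, Conitzer, Rognlie and Xia conjectured two forms of sufficiency. The first is that consistency makes a rule a composite scoring function, and hence an MLE when the number of votes is bounded. The second is that consistency and continuity make it an MLE outright. We disprove both conjectures for every number $m\ge3$ of candidates. For $m\ge5$, a single Pareto efficient rule refutes both. For $m\ge7$, we give a consistent rule, neutral except on ties, that differs from every MLE on a constant fraction of all large elections.

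## 1 Introduction

One way to justify a voting rule is to regard the votes as independent noisy observations of a correct outcome, and to show that the rule returns the most likely outcome. Conitzer and Sandholm [2] determined which common rules admit such a justification. All their negative results come from one test (their Lemma 1): an MLE that returns the same outcome on two sets of votes must return it on their union. They closed by asking whether this condition is also sufficient.

When the outcome is a winner, the answer is essentially yes. Young [11], following Smith [10], showed that anonymous, neutral, consistent rules are lexicographic compositions of scoring rules, and that continuity reduces the composition to one scoring rule. Myerson [7] and Pivato [8] extended this to abstract ballots, under more symmetry among the outcomes than rankings have.

When the outcome is a ranking, the closest work is by Conitzer, Rognlie and Xia [1]. They showed that the neutral MLEs are exactly the neutral *simple ranking scoring functions* (SRSFs). They also showed that lexicographic compositions of these (CRSFs) agree with SRSFs when the number of votes is bounded. They conjectured the two analogues of Young's theorem.

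**Conjecture A.** *Every neutral, consistent rule is a CRSF, and hence an MLE when the number of votes is bounded.*

**Conjecture B.** *Every neutral, consistent, continuous rule is an SRSF, and hence an MLE.*

Subclasses of SRSFs have been characterized by adding further axioms [12, 5, 6], but to our knowledge both conjectures have remained open. They hold for two candidates, where a ranking is just a winner. We show that they fail in every other case.

- For $m\ge5$, there is a neutral, consistent, continuous, Pareto efficient rule that is not an MLE even for a bounded number of votes (Theorem 1).
- Conjecture A fails for every $m\ge3$, already for the Borda rule with suitable tie-breaking (Theorem 2).
- Conjecture B fails for every $m\ge3$ (Theorem 3).
- The conjectures require the MLE to reproduce ties exactly, whereas [2] leaves tie-breaking free. For $m\ge7$, the test of [2] is insufficient under that convention too, even if the noise model may depend on the number of votes and only has to match the rule on almost all elections (Theorem 4).

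Section 2 gives definitions. Section 3 constructs four rules and verifies their axioms. Section 4 shows that they are not MLEs.

## 2 Definitions

### 2.1 Voting rules

Let $L$ be the set of rankings $r=r_1r_2\ldots r_m$ of the $m$ candidates, best first. A *profile* is a nonzero vector $V\in\mathbb N^L$, where $V(v)$ counts the votes equal to $v$. Thus anonymity is built in. A *rule* $f$ maps each profile to a nonempty subset of $L$. It is

- *neutral* if $f(\pi V)=\pi f(V)$ for every relabeling $\pi$ of the candidates;
- *consistent* if $f(V+W)=f(V)\cap f(W)$ whenever this intersection is nonempty;
- *continuous* if, for all $V,W$, we have $f(NV+W)\subseteq f(V)$ for all large $N$;
- *Pareto efficient* if it never ranks $a$ above $c$ when every vote ranks $c$ above $a$.

For single-valued rules, consistency is exactly the test of [2].

Our rules use the following linear functions of the profile:

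- $x_a$, the Borda score of $a$;
- $y_a$, the number of votes that rank $a$ first;
- $z_{ab}=z_{ba}$, the number of votes whose top two candidates are $a$ and $b$, in either order;
- $\sigma=\sum_v\operatorname{sgn}(v)V(v)$, where signs are taken relative to a fixed ranking.

A list of candidates is *sorted* if $x$ is weakly decreasing along it. Throughout, $\theta>m$ is a fixed irrational number.

### 2.2 Noise models

A *noise model* gives a distribution $P(\cdot\mid r)$ on $L$ for each $r\in L$. It need not be neutral, and zero probabilities are allowed. Put
$$\mathrm{MLE}_P(V)=\arg\max_r\prod_vP(v\mid r)^{V(v)}.$$
A rule is an *MLE* if it equals some $\mathrm{MLE}_P$. It is a *bounded MLE* if, for each $n$, it agrees with some $\mathrm{MLE}_P$ on all profiles of at most $n$ votes.

A *table* is a function $s:L\times L\to\mathbb R$. It gives ranking $r$ the score $s_r(V)=\sum_vV(v)s(v,r)$, and it is *neutral* if $s(\pi v,\pi r)=s(v,r)$ always. An SRSF maximizes the score under one table. A CRSF maximizes the scores under a finite list of tables lexicographically.

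## 3 Voting rules that pass the consistency test

We will use the fact that maximizing a linear score is consistent. In particular, if some ordering of a set of candidates is sorted for both $V$ and $W$, then an ordering of that set is sorted for $V+W$ exactly when it is sorted for both.

Our main example is the *top-pair rule*. Let
$$\Psi_r=z_{r_1r_2}+\sum_{j\ge3}(m-j)\,x_{r_j},\qquad \Phi_r=\theta\,(x_{r_1}+x_{r_2})+\Psi_r .$$
The rule returns the rankings $r$ that maximize $\Phi_r$ and satisfy $x_{r_1}\ge x_{r_2}$. Such rankings exist because $\Phi_r$ is symmetric in $r_1$ and $r_2$. Among rankings with a given top pair, $\Phi_r$ is largest exactly when the *tail* $r_3\ldots r_m$ is sorted.

**Proposition 1** *The top-pair rule is neutral, consistent, continuous and Pareto efficient.*

**Proof**: Call the rule $f$. Neutrality is clear. If $r\notin f(V)$, then $r$ strictly violates one of finitely many linear inequalities at $V$, and so also at $NV+W$ for large $N$. This gives continuity.

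Suppose that every vote ranks $c$ above $a$, so that $x_c>x_a$, and that $r\in f(V)$ ranks $a$ above $c$. The top pair and the tail are both sorted, so the top pair is some $\{a,b\}$ and $c$ is in the tail. Then $z_{ab}=0$, and exchanging $a$ with $c$ increases $\Phi$ because $\theta>m$. This contradiction gives Pareto efficiency.

For consistency, let $r\in f(V)\cap f(W)$. Clearly $f(V)\cap f(W)\subseteq f(V+W)$. Conversely, let $r'\in f(V+W)$. Since $r$ maximizes $\Phi$ at both $V$ and $W$, so does $r'$. Put $D=x_{r'_1}-x_{r'_2}$. We know that $D(V)+D(W)\ge0$, and we must show that both terms are nonnegative. It suffices to show that they do not have strictly opposite signs. There are three cases.

1. *The top pairs of $r$ and $r'$ are equal.* Then $D=\pm(x_{r_1}-x_{r_2})$, and $x_{r_1}-x_{r_2}\ge0$ at both profiles.
2. *They share one candidate.* At both profiles $\Phi_r=\Phi_{r'}$. As $\theta$ is irrational and all other quantities are integers, $x_{r_1}+x_{r_2}=x_{r'_1}+x_{r'_2}$. So the two unshared candidates have equal Borda scores at both profiles. Again $D=\pm(x_{r_1}-x_{r_2})$ at both, with a sign that depends only on $r$ and $r'$.
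3. *They are disjoint.* Then $r'_1$ and $r'_2$ both lie in the tail of $r$, which is sorted at both profiles. ∎

The next two rules are defined for all $m\ge3$. Let $B(V)$ be the set of sorted rankings, and put
$$S_r=y_{r_2},\qquad T_r=\operatorname{sgn}(r)\,\sigma .$$
The *crossed Borda rule* chooses from $B(V)$ as follows. If the only Borda tie is between the two highest-scoring candidates, it maximizes $(S_r,T_r)$ lexicographically. Otherwise it maximizes $(T_r,S_r)$ lexicographically.

**Proposition 2** *The crossed Borda rule is neutral, consistent and Pareto efficient.*

**Proof**: Call the rule $f$. A relabeling multiplies $\operatorname{sgn}(r)$ and $\sigma$ by the same sign, so $f$ is neutral. It refines Borda, so it is Pareto efficient.

We claim that either $|B(V)|=2$, or some ranking in $B(V)$ maximizes $S$ and $T$ simultaneously over $B(V)$. Suppose that two positions, neither of them the second, hold candidates with equal Borda scores. Swapping the occupants of these positions preserves $S$ and negates $T$, so some maximizer of $S$ also maximizes $T$. If there are no such positions, then there is either no tie or a single tie, in positions $\{1,2\}$ or $\{2,3\}$. This proves the claim.

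Let $r\in f(V)\cap f(W)$, so that $X=B(V+W)$ equals $B(V)\cap B(W)$. Consider the lexicographic order that the rule uses at $V+W$. With the scores evaluated at $V$, the ranking $r$ is maximal in $X$ for this order. Indeed, by the claim, one of the following holds: $r$ maximizes both scores over $B(V)$; or $X=\{r\}$; or $X=B(V)$, in which case the same order is used at $V$. The same is true at $W$.

Lexicographic inequalities can be added. Hence $f(V+W)$ consists of the $r'\in X$ with $(S_{r'},T_{r'})=(S_r,T_r)$ at both $V$ and $W$. This set is $f(V)\cap f(W)$. ∎

The *leader rule* returns the rankings $r$ such that $r_1$ maximizes $\zeta_a=x_a+\theta y_a$ and $r_2\ldots r_m$ is sorted.

**Proposition 3** *The leader rule is neutral, consistent and continuous.*

**Proof**: Neutrality and continuity follow as in Proposition 1, as does the inclusion $f(V)\cap f(W)\subseteq f(V+W)$. Let $r\in f(V)\cap f(W)$ and $r'\in f(V+W)$. Then $r_1$ and $r'_1$ both maximize $\zeta$ at $V$ and at $W$. By irrationality, $x_{r_1}=x_{r'_1}$ at both profiles.

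Exchange the names $r_1$ and $r'_1$ in $r'$ to obtain $r''$. This changes the Borda score in no position, at either profile. Now $r''_2\ldots r''_m$ is sorted for $V+W$, and it orders the same candidates as $r_2\ldots r_m$. It is therefore sorted for both $V$ and $W$, and so is $r'_2\ldots r'_m$. ∎

Our last rule is modeled on the herringbone brick pattern; similar partitions of the Boolean cube are studied in [4]. Let $m\ge7$. The permutation $(1\,2\,3\,4)(5\,6\,7)$ of *positions* has order 12. Write $r^t$ for the result of applying it $t$ times to $r$, where $t\in\mathbb Z_{12}$, and call $\{r^t\}_t$ the *class* of $r$. Put
$$K_r=\sum_tV(r^t),\qquad u_r=2V(r)+V(r^2)-V(r^4)-2V(r^6)-V(r^8)+V(r^{10}).$$
The *herringbone rule* returns the rankings $r$ that maximize $K_r$ and satisfy $u_r\ge0$, $u_{r^4}\ge0$ and $u_{r^5}\ge0$.

**Proposition 4** *The herringbone rule $f$ is well defined, neutral and continuous. If $n$ votes are drawn independently and uniformly, then $|f(V)|=1$ with probability tending to 1. Its ties can be broken so as to give a single-valued consistent rule $\rho$.*

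**Proof**: Call a real vector *generic* if no $u_r$ vanishes and different classes have different values of $K$. At a generic vector, take $r$ in the class with the largest $K$, and write $u_t=u_{r^t}$. Directly from the definition,
$$u_{t+6}=-u_t,\qquad u_t=u_{t-2}+u_{t+2}. \tag{1}$$
Thus $u_{2k}=R\cos(k\pi/3-\varphi)$ for some $R,\varphi$. So the positive terms with even index are $u_i,u_{i+2},u_{i+4}$ for a unique even $i$. Likewise, the positive terms with odd index are $u_j,u_{j+2},u_{j+4}$ for a unique odd $j$.

Only $r^i$ and $r^j$ can be returned. The first is returned exactly when $i+5\in\{j,j+2,j+4\}$, that is, when $j-i\in\{1,3,5\}$. The second is returned exactly when $j-i\in\{7,9,11\}$. So there is exactly one winner.

The defining inequalities are weak, so $f$ is nonempty everywhere and continuous. It is neutral because relabeling commutes with permuting positions. By the central limit theorem, each of the finitely many nongeneric hyperplanes has probability tending to 0.

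Fix a generic $\xi$, and let $\rho(V)\in f(V)$ be the winner at $V+\varepsilon\xi$ for all small $\varepsilon>0$. The set of profiles with $\rho(V)=r$ is defined by homogeneous linear inequalities, some weak and some strict. It is therefore closed under addition, so $\rho$ is consistent. ∎

## 4 Why these rules are not MLEs

Since the test of [2] cannot detect these rules, we instead compare the linear conditions that different ties impose on the log-likelihoods.

Let $U$ be the profile with one copy of each ranking. A neutral consistent rule has $f(U)=L$, and so $f(kV+lU)=f(V)$. Following Young [11], we extend it to $p\in\mathbb Q^L$ by $f(p)=f(kp+lU)$, where $k,l$ are positive integers that make all entries positive integers. The definitions of our first three rules apply unchanged to such $p$.

**Lemma 1** *Let $f$ be neutral, consistent and not constant. If $f$ is a bounded MLE or a CRSF, then for every finite $F\subset\mathbb Q^L$ there is a neutral table $s$ with $f(p)=\arg\max_rs_r(p)$ for all $p\in F$. If $f$ is an MLE, one table works for all of $\mathbb Q^L$.*

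**Proof**: Enlarge $F$ so that it contains $U$, contains a point where $f\ne L$, and is closed under relabeling. Represent its points by profiles $kp+lU$ with positive entries, using the same $k,l$ for all.

Let $P$ be a noise model that agrees with $f$ on these profiles. At a multiple of $U$, all rankings have the same likelihood. If this were zero, every ranking would have likelihood zero at every profile with positive entries, and $f$ would equal $L$ throughout $F$. So $P$ is positive, and we take $s=\log P$. For a CRSF with tables $s^1,\ldots,s^d$, we instead take $s=\sum_j\varepsilon^js^j$ with $\varepsilon>0$ small.

By neutrality of $f$, each table $s(\pi\,\cdot,\pi\,\cdot)$ has the same maximizers as $s$ on these profiles. So does their sum over $\pi$, which is neutral. A neutral table scores all rankings equally at $U$, so we may pass from $kp+lU$ back to $p$. For an MLE, the table constructed does not depend on $F$. ∎

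Let $J$ be a subspace defined by rational linear equations $\ell_1=\cdots=\ell_k=0$. Say that $r$ and $r'$ *tie along* $J$ if both belong to $f(p)$ for all rational $p$ in a nonempty relatively open subset of $J$. That subset contains a rational basis of $J$. If we include this basis in $F$, then
$$s_r-s_{r'}\in\operatorname{span}(\ell_1,\ldots,\ell_k).$$
The proofs of Theorems 1 and 2 use finitely many ties and finitely many other points. We take $F$ to cover all of them.

**Lemma 2** *Let $m\ge3$, and regard the vectors $x$ and $y$ as defined only up to additive constants. As $p$ ranges over $\mathbb Q^L$ or $\mathbb R^L$, the values of $z$ and $x$ can be prescribed independently. So can the values of $y$, $x$ and $\sigma$.*

**Proof**: Each vote contributes to exactly one $z_{ab}$, so $z$ can be prescribed. The difference of two votes that differ by swapping $a,b$ in positions 1 and 2 leaves $z$ unchanged, and moves one point of $x$ between $a$ and $b$. This proves the first claim.

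The same difference moves one point of $y$ between $a$ and $b$. A swap in positions 2 and 3 moves a point of $x$ and leaves $y$ unchanged. Finally, take six votes that differ only in the order of their top three candidates. Their signed sum changes $\sigma$ but neither $x$ nor $y$. So we can set $y$, then $x$, then $\sigma$. ∎

**Theorem 1** *For $m\ge5$, the top-pair rule is neither a bounded MLE nor a CRSF. It therefore refutes both conjectures.*

**Proof**: Suppose otherwise, and let $s$ be given by Lemma 1.

*Step 1: adjacent swaps.* Let $j\in\{1,3,4\}$, and let $r'$ be $r$ with positions $j$ and $j+1$ swapped. Choose $x$ strictly decreasing along $r$, except that $x_{r_j}=x_{r_{j+1}}$. Make $z_{r_1r_2}$ very large and the other values of $z$ zero. This shows that $r$ and $r'$ tie along $x_{r_j}=x_{r_{j+1}}$. Hence
$$s_r-s_{r'}=\lambda_j\,(x_{r_j}-x_{r_{j+1}}), \tag{2}$$
where $\lambda_j$ does not depend on $r$ because $s$ is neutral. If $x$ is strictly decreasing along all of $r$, then $r$ is the only winner. So $\lambda_1>0$.

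*Step 2: disjoint top pairs.* Fix candidates $a,b,c,d,e$ and an ordering $\omega$ of the others. For each ordering $t$ of $\{c,d,e\}$, let $r_t=ab\,t\,\omega$. Obtain $r'_t$ from $r_t$ by exchanging $a$ with the earlier of $c,d$, and $b$ with the later. For example, $t=dec$ gives $r'_t=dc\,aeb\,\omega$. Put
$$h=x_a+x_b-x_c-x_d,\qquad \Delta_t=\Psi_{r_t}-\Psi_{r'_t}.$$

We claim that $r_t$ and $r'_t$ tie along $h=\Delta_t=0$. Give Borda score $1$ to $a$ and to the earlier of $c,d$, and $-1$ to $b$ and to the later. Give $e$ the score $2$, $0$ or $-2$ according as it is first, second or third in $t$. Give the others lower scores, strictly decreasing along $\omega$. Let $z_{ab}=z_{cd}$ be very large, and let the other values of $z$ be zero.

At this point $h=\Delta_t=0$. All other top pairs lose strictly, and the top pairs and tails of $r_t$ and $r'_t$ are strictly sorted. These strict inequalities persist nearby, and $\Phi_{r_t}-\Phi_{r'_t}=\theta h+\Delta_t$. The claim follows, and so
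$$D_t:=s_{r_t}-s_{r'_t}=\mu_t\,h+\nu_t\,\Delta_t \tag{3}$$
for some reals $\mu_t,\nu_t$.

The six rankings $r_t$ are connected by swaps of the kinds in Step 1, and so are the six rankings $r'_t$. By (2), the difference of any two $D_t$ depends only on $x$. But $\Delta_t$ is $z_{ab}-z_{cd}$ plus a function of $x$. By Lemma 2, all the $\nu_t$ have a common value $\nu$.

*Step 3: comparison.* Let $t$ be one of $cde$, $ecd$, $ced$, and let $\bar t$ be $t$ with $c$ and $d$ exchanged. Then
$$s_{r_t}-s_{r_{\bar t}}=\Lambda_t(x_c-x_d),\qquad \Psi_{r_t}-\Psi_{r_{\bar t}}=\delta_t(x_c-x_d),$$
where $(\Lambda_t,\delta_t)$ is $(\lambda_3,1)$, $(\lambda_4,1)$ and $(\lambda_3+\lambda_4,2)$ respectively. For the last case, apply (2) along $ced\to ecd\to edc\to dec$.

The rankings $r'_t$ and $r'_{\bar t}$ differ only in the order of their top pair $\{c,d\}$. So they have the same $\Psi$, and their scores differ by $\lambda_1(x_c-x_d)$. Computing $D_t-D_{\bar t}$ from (2) and from (3) gives
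$$(\Lambda_t-\lambda_1)(x_c-x_d)=(\mu_t-\mu_{\bar t})\,h+\nu\delta_t\,(x_c-x_d).$$
The functions $h$ and $x_c-x_d$ are linearly independent, so
$$\lambda_3-\lambda_1=\nu,\qquad \lambda_4-\lambda_1=\nu,\qquad \lambda_3+\lambda_4-\lambda_1=2\nu .$$
These equations force $\lambda_1=0$, contradicting Step 1. ∎

In the next two proofs we fix candidates $a,b,c$. All other candidates have lower Borda scores, strictly decreasing in a fixed order, and we omit them when writing rankings.

**Theorem 2** *For $m\ge3$, the crossed Borda rule is neither a bounded MLE nor a CRSF. Hence Conjecture A is false for every $m\ge3$.*

**Proof**: Suppose otherwise, and let $s$ be given by Lemma 1. Let $r'$ be $r$ with positions $j$ and $j+1$ swapped, where $j\in\{1,2\}$. The two rankings tie along the subspace on which $x_{r_j}=x_{r_{j+1}}$, $S_r=S_{r'}$ and $T_r=T_{r'}$. Hence
$$s_r-s_{r'}=\kappa_j(x_{r_j}-x_{r_{j+1}})+\mu_j(S_r-S_{r'})+\nu_j(T_r-T_{r'}). \tag{4}$$
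By neutrality, the coefficients do not depend on $r$.

Compute $s_{abc}-s_{cba}$ from (4) along the two routes
$$abc\to bac\to bca\to cba,\qquad abc\to acb\to cab\to cba .$$
At a point where $x$ and $y$ are constant and $\sigma\ne0$, the results are $2T_{abc}(2\nu_1-\nu_2)$ and $2T_{abc}(2\nu_2-\nu_1)$. So $\nu_1=\nu_2$.

Next, $abc$ and $cba$ tie along the subspace given by $x_a=x_b=x_c$ and $\sigma=0$, since both win there when $y_b>y_a,y_c$. On this subspace the first route gives $(\mu_2-\mu_1)(y_a-y_c)$. So $\mu_1=\mu_2$.

By Lemma 2, there is a point with $x_a=x_b>x_c$, $S_{abc}-S_{bac}=1$ and $T_{abc}-T_{bac}=-1$. Only $abc$ wins there, so $\mu_1>\nu_1$. There is also a point with $x_a>x_b=x_c$, $S_{abc}-S_{acb}=1$ and $T_{abc}-T_{acb}=-1$. Only $acb$ wins there, so $\mu_2<\nu_2$. This is a contradiction. ∎

**Theorem 3** *For $m\ge3$, the leader rule is not an MLE. Hence Conjecture B is false for every $m\ge3$.*

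**Proof**: Suppose that one table $s$ represents the rule on all of $\mathbb Q^L$. Consider the real points at which $\zeta_a=\zeta_b$ exceeds all other values of $\zeta$, and $x_a>x_c$. Each is a limit of rational points where $bac$ wins. It is also a limit of rational points where $abc$ wins if $x_b>x_c$, and where $acb$ wins if $x_b<x_c$.

By Lemma 2, each of these two cases occupies a nonempty relatively open subset of the hyperplane $\zeta_a=\zeta_b$. So $s_{abc}=s_{bac}=s_{acb}$ on that hyperplane.

The rankings $abc$ and $acb$ also tie along $x_b=x_c$. Thus $s_{abc}-s_{acb}$ vanishes on two different hyperplanes, and so is zero. This is impossible, because $abc$ is the only winner at some profiles. ∎

Theorems 1–3 require an exact match with the rule. The last theorem allows the MLE to be wrong on any vanishing fraction of profiles.

**Theorem 4** *Let $m\ge7$, and let $\rho$ be the consistent rule of Proposition 4. There is a $\delta>0$ such that, for all large $n$ and every noise model $P$,*
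$$\Pr\big[\mathrm{MLE}_P(V)\ne\{\rho(V)\}\big]\ge\delta,$$
*where $V$ consists of $n$ independent uniformly random votes. The same holds for every other way of breaking the ties of the herringbone rule.*

**Proof**: Define sequences on $\mathbb Z_{12}$ by
$$(\alpha_0,\ldots,\alpha_5)=(1,1,2,4,1,3),\qquad(\beta_0,\ldots,\beta_5)=(5,-5,6,-4,1,1),$$
with $\alpha_{t+6}=-\alpha_t$ and $\beta_{t+6}=-\beta_t$. Both satisfy (1), have no zero term, and are positive at $t=0,4,5$. Checking $t=0,\ldots,5$ shows that
$$\alpha_t+\beta_t=\alpha_{t+1}+\beta_{t+7}\quad\text{for all }t.$$

Fix a ranking $r$. For $k\in\mathbb Z_{12}$, let $A^k,B^k\in\mathbb Z^L$ have entries $\alpha_{t-k}$ and $\beta_{t-k}$ at $r^t$, and zero outside the class of $r$. Their entries sum to zero, and
$$A^k+B^k=A^{k-1}+B^{k-7}. \tag{5}$$
By (1), $u_{r^t}(A^k)=6\alpha_{t-k}$ and $u_{r^t}(B^k)=6\beta_{t-k}$.

Let $E$ equal $m!/12-1$ on the class of $r$ and $-1$ elsewhere. Its entries sum to zero, and all the functions $u$ vanish on it. At $E+A^k$ and $E+B^k$, the class of $r$ has strictly the largest $K$, no $u_{r^t}$ vanishes, and $r^k$ wins. So for some $\eta>0$, the ranking $r^k$ is the only herringbone winner within sup-distance $\eta$ of these two points.

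Put $N=\lfloor\sqrt n\rfloor$. Let $\mathcal W$ be the set of integer vectors whose entries sum to $n$ and that lie within sup-distance $\eta N$ of $(n/m!)U$. For large $n$ and $W\in\mathcal W$, the 24 vectors
$$X^k=W+N(E+A^k),\qquad Y^k=W+N(E+B^k)$$
are profiles of $n$ votes with positive entries. The herringbone rule is unaffected by positive scaling and by adding multiples of $U$. So its only winner at $X^k$ and at $Y^k$ is $r^k$.

Suppose that $\mathrm{MLE}_P$ returns exactly $\{r^k\}$ at $X^k$ and $Y^k$ for every $k$. Then each $P(\cdot\mid r^k)$ is positive, so the log-likelihood $s_k$ of $r^k$ is a finite linear function. Adding 24 strict inequalities gives
$$0<\sum_k\Big[(s_k-s_{k+1})(X^k)+(s_k-s_{k+7})(Y^k)\Big]=N\sum_ks_k\big(A^k+B^k-A^{k-1}-B^{k-7}\big).$$
The right side is zero by (5), a contradiction. (This summation is in the spirit of cyclic monotonicity [9].)

So for each $W\in\mathcal W$, the MLE differs from the rule on at least one of the 24 profiles. Any given profile arises from at most 24 choices of $W$. Let $d=m!-1$. Then $|\mathcal W|\ge c_1n^{d/2}$. All these profiles lie within $O(\sqrt n)$ of $(n/m!)U$, so by Stirling's formula each has probability at least $c_2n^{-d/2}$. The constants $c_1,c_2>0$ depend only on $m$, and we may take $\delta=c_1c_2/24$. ∎

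## 5 Conclusions and future research

For rules that output rankings, the consistency test of [2] is not sufficient, and both conjectures of [1] hold only for $m\le2$. The table lists the counterexamples.

| Rule | $m$ | Neutral | Consistent | Continuous | Result |
|---|---|---|---|---|---|
| Top-pair | $\ge5$ | yes | yes | yes | not a bounded MLE |
| Crossed Borda | $\ge3$ | yes | yes | no | not a bounded MLE |
| Leader | $\ge3$ | yes | yes | yes | not an MLE |
| Herringbone, ties broken | $\ge7$ | except on ties | yes | except on ties | far from every MLE |

*The four counterexamples.*

We have not settled three further questions.

First, can a single rule refute both conjectures when $m=3$ or $m=4$? Theorem 1 needs three tail positions.

Second, the top-pair and leader rules use an irrational constant, and their consistency relies on votes being counted in whole numbers. Does Conjecture B hold if consistency and continuity are required for arbitrary real voter weights? Geometrically, this asks whether the resulting symmetric subdivisions of profile space must be regular in the sense of [3].

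Third, does Theorem 4 hold for fewer than seven candidates, or for a rule that is both neutral and consistent on all profiles, ties included?

## References

[1] V. Conitzer, M. Rognlie, and L. Xia. Preference functions that score rankings and maximum likelihood estimation. *IJCAI*, 109–114, 2009.

[2] V. Conitzer and T. Sandholm. Common voting rules as maximum likelihood estimators. *UAI*, 2005. Posted on arXiv in 2012.

[3] J. A. De Loera, J. Rambau, and F. Santos. *Triangulations: Structures for Algorithms and Applications*. Springer, 2010.

[4] Y. Filmus, E. A. Hirsch, S. Kurz, F. Ihringer, A. Riazanov, A. V. Smal, and M. Vinyals. Irreducible subcube partitions. *Electronic Journal of Combinatorics*, 30(3), 2023.

[5] P. Lederer. Bivariate scoring rules: Unifying the characterizations of positional scoring rules and Kemeny's rule. *Journal of Economic Theory*, 2024.

[6] P. Lederer, D. Peters, and T. Wąs. The squared Kemeny rule for averaging rankings. arXiv:2404.08474, 2024.

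[7] R. B. Myerson. Axiomatic derivation of scoring rules without the ordering assumption. *Social Choice and Welfare*, 12, 1995.

[8] M. Pivato. Variable-population voting rules. *Journal of Mathematical Economics*, 49, 2013.

[9] R. T. Rockafellar. Characterization of the subdifferentials of convex functions. *Pacific Journal of Mathematics*, 17, 1966.

[10] J. H. Smith. Aggregation of preferences with variable electorate. *Econometrica*, 41, 1973.

[11] H. P. Young. Social choice scoring functions. *SIAM Journal on Applied Mathematics*, 28, 1975.

[12] H. P. Young and A. Levenglick. A consistent extension of Condorcet's election principle. *SIAM Journal on Applied Mathematics*, 35, 1978.
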